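# A short proof that convex bodies with a point of curvature have no Fourier basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iosevich, Katz and Tao proved that a smooth symmetric convex body in $\mathbb R^d$, $d\ge2$, has no orthogonal basis of exponentials, and that the same holds for a piecewise smooth symmetric convex body in the plane with a point of non-zero curvature. We give a half-page proof that uses one finite exponential sum, Pythagoras' theorem and inclusion–exclusion. It needs neither symmetry nor any estimate involving curvature. One further paragraph recovers the theorem of Lev and Matolcsi that every spectral convex body is a polytope.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^d$ is a *convex body*, which we take to be a non-empty, bounded, open convex set. Its boundary has measure zero, so passing to the closure does not change $L^2(\Omega)$. A set $\Lambda\subset\mathbb R^d$ is a *spectrum* of $\Omega$ if $\{e^{2\pi i\lambda\cdot x}\}_{\lambda\in\Lambda}$ is an orthogonal basis of $L^2(\Omega)$. We call $\Omega$ *spectral* if it has a spectrum.

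**Theorem A** (Iosevich–Katz–Tao [IKT, Theorem 0.1]). *Let $\Omega$ be a symmetric convex body in $\mathbb R^d$, $d\ge 2$. Then $\Omega$ has no spectrum in either of the following cases:*

1. *$\partial\Omega$ is smooth;*
2. *$d=2$, and $\partial\Omega$ is piecewise smooth and has a point of non-vanishing curvature.*

### Previous results

Fuglede [F] treated the disk, Iosevich, Katz and Pedersen [IKP] the ball, and Kolountzakis [K1] all non-symmetric convex bodies. Four existing approaches bear on Theorem A.

* **Zeros of the Fourier transform.** The proof in [IKT] locates the zeros of $\widehat{\mathbf 1}_\Omega$ by stationary phase. It then combines an entropy estimate with a density theorem for spectra. See [IR] and the survey [K2] for related arguments.

* **Weak tiling.** The strongest result on orthogonal bases is due to Lev and Matolcsi [LM]: a spectral convex body is a polytope, and it tiles by translations. The polytope statement, which implies Theorem A, is proved in two stages. First, an autocorrelation measure of the spectrum is constructed as a vague limit, and its Fourier transform yields a positive measure $\nu$ with $\mathbf 1_\Omega*\nu=\mathbf 1_{\mathbb R^d\setminus\Omega}$ a.e. [LM, §3]. Second, a convex body with such a "weak tiling" is shown to be a polytope [LM, §4].

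* **Translating a bump.** For the planar disk, Kozma, Nitzan and Olevskii [KNO, Theorem 3] gave a short argument that also excludes Riesz bases with constant close to $1$. They expand the indicator of an $\varepsilon$-disk and extend the series outside the domain, using the separation of the frequencies and a Bessel inequality. They then find mass in thin crescents and average over directions, with an $O(\sqrt\varepsilon)$ overlap estimate.

* **Riesz bases.** In 2026 Ortega-Cerdà [O] excluded even Riesz bases of exponentials for convex bodies with $C^2$ boundary, $d\ge2$. His proof uses an invariant measure on the translation hull of the frequencies, Bochner's theorem and spectral projections. Wan [W] independently treated balls and triangles.

### What is new

Call a point of $\partial\Omega$ *regular* if exactly one supporting hyperplane of $\Omega$ passes through it. Call that hyperplane a *tangent hyperplane* of $\Omega$.

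**Theorem B.** *A convex body with infinitely many tangent hyperplanes has no spectrum.*

Theorem A is a special case, as we check in §3. The statement of Theorem B also follows from [LM]. Our contribution is its proof, which uses no earlier result on spectral sets.

The idea of concentrating an exponential sum on a small ball and then translating it appears in [KNO]. The new ingredient is to combine it with the inclusion
$$(\Omega-p)\cap(\Omega-q)\subset\Omega-\tfrac{p+q}{2},$$
which is just the definition of midpoint convexity. We apply it to points outside $\Omega$ whose pairwise midpoints lie inside. Such points form a "hidden set" in the sense of Banakh and Hetman [BH], who used hidden sets to characterize polyhedra. We construct the points directly.

## 2. Proof of Theorem B

Suppose that $\Omega$ has infinitely many tangent hyperplanes and a spectrum $\Lambda$. After a translation we may assume that $0\in\Omega$. Fix $N$ so large that the bounded set $\Omega-2\Omega=\{x-2y:x,y\in\Omega\}$ is covered by $N-1$ translates of $\Omega$.

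**Step 1: $N$ translates.** Choose regular points $x_1,\dots,x_N\in\partial\Omega$ with distinct tangent hyperplanes. For $i\ne j$, the midpoint of $x_i$ and $x_j$ lies in $\Omega$. Otherwise it would lie in $\partial\Omega$, and a supporting hyperplane through it would contain both $x_i$ and $x_j$, so it would be the tangent hyperplane at both.

Put $p_i=sx_i$, with $s\in(1,2)$ so close to $1$ that the midpoints $m_{ij}=(p_i+p_j)/2$, $i\neq j$, still lie in $\Omega$. Since $0\in\Omega$, we have $p_i\in2\Omega\setminus\overline\Omega$. Set
$$\Omega_i=\Omega-p_i\subset\Omega-2\Omega .$$
Because $p_i\notin\overline\Omega$ and $m_{ij}\in\Omega$, a small enough ball $B\subset\Omega$ centred at $0$ is disjoint from every $\Omega_i$ and contained in every $\Omega-m_{ij}$. If $x+p_i$ and $x+p_j$ lie in $\Omega$, then so does $x+m_{ij}$. Hence
$$\Omega_i\cap\Omega_j\subset(\Omega-m_{ij})\setminus B\qquad(i\ne j).\tag{1}$$

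**Step 2: one exponential sum.** By completeness, the unit vector $|B|^{-1/2}\mathbf 1_B$ can be approximated in $L^2(\Omega)$ by finite sums $P(x)=\sum_{\lambda\in\Lambda}c_\lambda e^{2\pi i\lambda\cdot x}$ of norm $1$. Fix such a sum for which the measure $\mu(E)=\int_E|P|^2\,dx$ on $\mathbb R^d$ satisfies
$$\mu(B)>1-N^{-2}.\tag{2}$$
By orthogonality, for every $t\in\mathbb R^d$,
$$\mu(\Omega+t)=\int_\Omega\Big|\sum c_\lambda e^{2\pi i\lambda\cdot t}\,e^{2\pi i\lambda\cdot x}\Big|^2dx=|\Omega|\sum|c_\lambda|^2=1.\tag{3}$$

**Step 3: counting.** Since $B\subset\Omega-m_{ij}$, (1)–(3) give
$$\mu(\Omega_i\cap\Omega_j)\le1-\mu(B)<N^{-2}\qquad(i\ne j).$$
The union of the $\Omega_i$ is covered by $N-1$ translates of $\Omega$. By (3) and inclusion–exclusion,
$$N-1\ \ge\ \mu\Big(\bigcup_{i=1}^N\Omega_i\Big)\ \ge\ \sum_{i=1}^N\mu(\Omega_i)-\sum_{i<j}\mu(\Omega_i\cap\Omega_j)\ >\ N-\frac12 .$$
This is a contradiction. $\blacksquare$

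## 3. Proof of Theorem A

Wherever $\partial\Omega$ is locally a $C^1$ hypersurface, its points are regular, because a supporting hyperplane there must be the usual tangent hyperplane.

In case 1, every supporting hyperplane is therefore a tangent hyperplane. There is one for each outer unit normal, so there are infinitely many, as $d\ge2$.

In case 2, $\partial\Omega$ contains a smooth open arc on which the unit normal is not constant. The normal is continuous along the arc, so it takes infinitely many values, and there are infinitely many tangent lines.

In both cases Theorem B applies. $\blacksquare$

## 4. Spectral convex bodies are polytopes

This section is not needed for Theorem A.

**Corollary** (Lev–Matolcsi [LM, Theorem 1.2]). *If a convex body $\Omega$ has a spectrum, then $\overline\Omega$ is a polytope.*

*Proof.* By Theorem B, $\Omega$ has only finitely many tangent hyperplanes $H_1,\dots,H_n$.

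We recall why regular points are dense in $\partial\Omega$. Given $y\in\partial\Omega$, take $z\in\Omega$ close to $y$, and let $x$ be a point of $\partial\Omega$ nearest to $z$. Then $|x-y|\le2|z-y|$. The open ball with centre $z$ and radius $|x-z|$ lies in $\Omega$, so any supporting hyperplane of $\Omega$ at $x$ is tangent to this ball at $x$. Thus $x$ is regular.

It follows that $\partial\Omega$ lies in the closed set $H_1\cup\dots\cup H_n$. Let $Q$ be the intersection of the open half-spaces that are bounded by the $H_i$ and contain $\Omega$. Then $Q$ is connected, contains $\Omega$, and misses $\partial\Omega$. Hence $Q=\Omega$. $\blacksquare$

In particular, in every dimension $d\geq2$, a convex body with one point of non-vanishing Gaussian curvature has no spectrum, whatever the rest of its boundary looks like. This is Conjecture B of [IKT].

## 5. Comparison with the earlier proofs

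The proof uses each half of the definition of a spectrum once: completeness in (2) and orthogonality in (3). Its only geometric inputs are elementary properties of convex sets, chiefly the existence of supporting hyperplanes.

* **Compared with [IKT]**, it needs no Fourier transform and no stationary phase. It uses nothing about the density or separation of $\Lambda$, and one argument covers both cases of Theorem A.

* **Compared with [LM]**, it replaces both stages. The measure $|P|^2dx$ plays the role of their weak tiling measure together with a unit mass at the origin. Here it comes directly from the definition of a basis, without autocorrelation, vague limits or distributions. The geometric stage reduces to Step 1 and one line of counting.

* **Compared with [KNO]**, it applies to every convex body that is not a polytope, and it needs less even for the disk. A finite sum is already defined on all of $\mathbb R^d$, so no extension or Bessel inequality is required. The inclusion (1) replaces the crescent estimate and the average over directions.

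* **Compared with [O]**, it needs no dynamics or operator theory.

We do not recover the tiling conclusion of [LM] for polytopes, or the Riesz basis theorems of [O] and [W].
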